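# The Current–Voltage Law of a Tunnelling Composite at the Percolation Threshold

Claude

*Autonomous unpublished manuscript*

## Introduction

A mixture of metallic grains and an insulating host starts to conduct when the metal fraction $p$ passes the percolation threshold $p_c$. Close to $p_c$ the metal forms large clusters which almost touch at many places. A moderate voltage drives charge across these gaps, so the composite responds nonlinearly although every grain is ohmic.

Kar Gupta and Sen [1–3] proposed a minimal model of this effect, the random resistor cum tunnelling-bond network (RRTN). Their simulations on the square lattice gave two exponents. Near $p_c$ the current grows as a power $\alpha\approx2.0$ of the excess voltage. Below $p_c$ the breakdown field vanishes as $(p_c-p)^{t_B}$ with $t_B\approx1.42$. They left open whether $t_B$ differs from the correlation length exponent $\nu$.

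Several related results are known. The heuristic that nonlinearity sets in when the voltage across a characteristic length reaches a microscopic threshold goes back to Gefen *et al.* [4]. Networks in which every conducting bond has a threshold were studied numerically in [5, 6]. Chayes, Chayes and Durrett [7] proved that the Bernoulli first-passage time constant vanishes like the inverse correlation length, and Yao [8] sharpened this on the triangular lattice. That constant is the breakdown field when *every* missing bond may tunnel. It says nothing about the size of the current. For the linear problem, Đanković, Markering, Miller and Yuan [9] recently constructed the scaling limit of the resistance of critical site percolation on the triangular lattice. We know of no rigorous result on the nonlinear current at the threshold.

Here we determine this current for the RRTN. Let $\sigma(n)$ be the typical conductance of a purely ohmic $n\times n$ sample. Our main result (Theorem 8) is that at $p_c$ the current density in a small field $E$ obeys

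$$cE\,\sigma(C/E)\ \le\ j(E)\ \le\ CE\,\sigma(c/E).$$

The same bounds hold uniformly on both sides of $p_c$ whenever $1/E$ is small compared with the correlation length $L(p)$. We also prove that the breakdown field is comparable to $1/L(p)$ (Theorem 7). In the customary notation $\sigma(n)\approx n^{-t/\nu}$, these results read

$$\alpha=1+t/\nu,\qquad t_B=\nu .$$

The main difficulty is the lower bound. A critical sample conducts only with probability bounded away from one. We must show that a *bounded* number of tunnelling events per path raises this probability close to one, while losing only a constant factor in the conductance. This is done in Proposition 4, by combining noise sensitivity with the van den Berg–Kesten (BK) inequality.

## Modelling Nonlinear Transport

Each bond of $\mathbb Z^2$ is open with probability $p$, independently of the others, so $p_c=1/2$. We take $1/4\le p\le3/4$. There are three kinds of bonds.

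- An open bond is an *o-bond*. It carries the current $v$ at voltage drop $v$.
- A closed bond is a *t-bond* if each of its endpoints belongs to an open bond. It carries the current $\operatorname{sgn}(v)(|v|-1)_+$.
- All other bonds are insulating.

We cut out the sample $\Lambda_N=[0,N]^2$ and hold its left and right sides at potentials $0$ and $V$. Kirchhoff's equations say that the potential $u$ minimizes

$$\mathcal E(u)=\sum_{\text{o-bonds}}|\nabla u|^2+\sum_{\text{t-bonds}}(|\nabla u|-1)_+^2 .$$

The minimum $W_N(V)$ is convex and differentiable in $V$, and $W_N(0)=0$. The total current is $I_N=W_N'/2$. Convexity gives

$$\frac{W_N(V)}{2V}\le I_N(V)\le\frac{W_N(2V)}{2V}.\tag{1}$$

Paths are self-avoiding lattice paths. A *crossing* of a rectangle $Q$ is a path in $Q$ from its left side to its right side. Let $\mathcal C(Q)$ be the conductance between these sides when only o-bonds are kept, and put $\mathcal C_n=\mathcal C(\Lambda_n)$. Then $W_N(V)\ge V^2\mathcal C_N$. Also $\mathcal C_n\le2$, and $\mathcal C_n\ge(n+1)^{-2}$ whenever an open crossing exists. We write $B_r=[-r,r]^2$ and $Q_n=[0,4n]\times[0,n]$. The positive constants $c,C$ may change from line to line, but never depend on $p,n,N$ or $V$.

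We begin with the **percolation statistics** that will be needed. Fix a small $\varepsilon_0>0$. For $p<1/2$ let $L(p)$ be the least $n$ with $P(\mathcal C_n>0)\le\varepsilon_0$. Put $L(1-p)=L(p)$ and $L(1/2)=\infty$. This length is comparable to the usual correlation length, and it diverges as $p\to1/2$. We use the FKG and BK inequalities [10] and the following standard facts [11, 12].

- **(P1)** For $n\le L(p)$, a rectangle with sides comparable to $n$ has an open crossing with probability at least $c$. The same holds for dual crossings.
- **(P2)** There is $\beta\in(0,1)$ such that $P(0\leftrightarrow\partial B_r)\le Cr^{-\beta}$ for $1\le r\le L(p)$.
- **(P3)** For large $n\le L(p)$, with probability at least $c$, no open path in $B_{2n}$ has diameter at least $n/40$.
- **(P4)** For $p<1/2$, the probability that $B_{2n}$ contains an open path of diameter at least $n$ is at most $Ce^{-cn/L(p)}$.

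Facts (P2) and (P3) follow from (P1) by building dual circuits and dual grids.

We shall coarse-grain a sample of size $N\ge5n$ into cells of size $n$. Throughout, $\ell=\lfloor N/n\rfloor-2$, so that $\ell\ge3$ and $2N/(5n)\le\ell\le N/n$. A $*$-path is a self-avoiding sequence of sites in which diagonal steps are also allowed.

**Lemma 1.** *There is $\varepsilon_*>0$ with the following property. Let each site of $\mathbb Z^2$ be good or bad, and bad with probability at most $\varepsilon_*$. Suppose that the sites in each residue class modulo $5\mathbb Z^2$ are independent. Then, with probability at least $1-Ce^{-N/n}$, every $*$-path of $\ell$ sites starting in $[0,\ell+2]^2$ contains at least $\ell/2$ good sites.*

*Proof.* There are at most $(\ell+3)^28^\ell$ such paths, each with $2^\ell$ subsets. A subset of at least $\ell/2$ sites has at least $\ell/50$ sites in one residue class. Hence it is entirely bad with probability at most $\varepsilon_*^{\ell/50}$. Choose $\varepsilon_*$ with $16\varepsilon_*^{1/50}\le e^{-3}$ and sum. ∎

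It is convenient to measure conductance by the **modulus of a family of paths** [13]. For a weight $\rho\ge0$ on bonds, write $\rho(\gamma)=\sum_{e\in\gamma}\rho(e)$ and $\|\rho\|^2=\sum_e\rho(e)^2$. Call $\rho$ *admissible* for a family $\Gamma$ if $\rho(\gamma)\ge1$ for all $\gamma\in\Gamma$. The modulus $\operatorname{Mod}\Gamma$ is the least value of $\|\rho\|^2$ over admissible weights. By Duffin's theorem, $\mathcal C(Q)$ is the modulus of the open crossings of $Q$. We use three elementary rules.

- **(M1)** If $\operatorname{Mod}\Gamma\ge s>0$, then for every $\rho$ some $\gamma\in\Gamma$ has $\rho(\gamma)\le\|\rho\|/\sqrt s$.
- **(M2)** If every path of $\Gamma$ contains a path of $\Gamma_1\cup\dots\cup\Gamma_m$, then $\operatorname{Mod}\Gamma\le\sum_i\operatorname{Mod}\Gamma_i$.
- **(M3)** Suppose that $\operatorname{Mod}\Gamma_i\ge s$ for $i\le m$, and that $\gamma_1\cup\dots\cup\gamma_m$ contains a path of $\Gamma$ for every choice of $\gamma_i\in\Gamma_i$. Then $\operatorname{Mod}\Gamma\ge s/m^2$.

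Rule (M1) follows by rescaling $\rho$, and (M2) by taking the maximum of the optimal weights. Rule (M3) follows by applying (M1) to a weight admissible for $\Gamma$.

Let $\mathcal D_n$ be the modulus of the open paths in $B_{2n}$ of Euclidean diameter at least $n$. Then $\mathcal C(Q_n)\le\mathcal C_n\le\mathcal D_n$.

Next we show that the **conductance of a long rectangle** is comparable to $\mathcal D_n$ with positive probability. Russo–Seymour–Welsh estimates for resistances were obtained for a different model in [14]. The authors of [9] also point out that their tightness arguments extend to the square lattice. We give a short direct proof of what we need. The use of the BK inequality to control the shape of paths is in the spirit of [15].

**Lemma 2.** *Let $k\ge1$, and let $\gamma$ be a path of diameter at least $D$. Then $\gamma$ contains either $k$ bond-disjoint subpaths of diameter at least $D/4$, or a subpath whose widths in two perpendicular directions differ by at least $D/(2k)$.*

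*Proof.* Assume that the second alternative fails, and put $\gamma_0=\gamma$. Suppose that $i<k$ and that $\gamma_i$ has diameter $d_i\ge D-iD/(2k)$. Take the part of $\gamma_i$ between two vertices $x,y$ at distance $d_i$, and measure height perpendicularly to $y-x$.

The heights on this part span an interval of length at least $d_i-D/(2k)\ge D/2$. Let $\gamma_{i+1}$ be its subpath between a highest and a lowest vertex. This subpath has diameter at least $d_i-D/(2k)$.

Since $x$ and $y$ have the same height, one end of $\gamma_{i+1}$ differs from that height by at least $D/4$. Hence one of the two discarded end pieces has diameter at least $D/4$. The pieces discarded at steps $0,\dots,k-1$ are bond-disjoint. ∎

**Proposition 3.** *For each $a\in(0,1)$ there are $c(a)>0$ and $n_0(a)$ such that, for $n_0(a)\le n\le L(p)$ and $s>0$,*

$$P(\mathcal D_n\ge s)\ge a\quad\Longrightarrow\quad P\big(\mathcal C(Q_n)\ge c(a)s\big)\ge c(a).$$

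*Proof.* Put $D=n/10$. By (P3) and BK, we can choose $k=k(a)$ so that $B_{2n}$ contains $k$ bond-disjoint open paths of diameter at least $D/4$ with probability at most $a/2$. So, with probability at least $a/2$, there are no such $k$ paths and $\mathcal D_n\ge s$. Call this event $\Omega$.

Every path counted in $\mathcal D_n$ has a subpath of diameter between $D$ and $D+1$. On $\Omega$, Lemma 2 shows that it has a subpath $\gamma'$, of diameter at most $D+1$, whose widths in two perpendicular directions differ by at least $4r$. Here $r=D/(8k)$.

We sort these subpaths into finitely many classes. Given $z\in\mathbb Z^2$ and a unit vector $\theta$, use orthonormal coordinates $(X,Y)$ with origin $z$ and $X$-axis along $\theta$. For $h>0$, let $\mathcal G(z,\theta,h)$ consist of the paths which

- stay within distance $2D$ of $z$ and in the strip $|Y|\le h$, and
- visit both $\{X\le-h-r\}$ and $\{X\ge h+r\}$.

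The tilted bounding rectangle of $\gamma'$ has some half-width $h_0$, and half-length at least $h_0+2r$. Round its centre to a lattice net of mesh about $r/20$, and its direction to a net of angular mesh about $r/(20D)$. For large $n$ this changes the coordinates of each point of $\gamma'$ by at most $r/4$. Take for $h$ a multiple of $r/4$ in $[h_0+r/4,\,h_0+r/2]$. Then $\gamma'\in\mathcal G(z,\theta,h)$.

The number of classes needed is at most some $J=J(k)$. By (M2), on $\Omega$ the open members of some class have modulus at least $s/J$. Hence there is a deterministic class $\mathcal G$ for which this happens with probability at least $a/(2J)$.

Let $\mathcal G'$ be the quarter turn of $\mathcal G$ about $z$. If $w\in\mathbb Z^2$ and $|w|\le r$, then every path of $\mathcal G$ meets every path of $\mathcal G'+w$. Indeed, the two paths traverse the square $\{|X-w_X|\le h,\ |Y|\le h\}$ in transverse directions.

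Translate so that $z=(0,\lfloor n/2\rfloor)$, and put $m=\lfloor r\rfloor$. Consider the families

$$\mathcal G+(im,0),\qquad \mathcal G'+(im,0),\qquad |i|\le\lceil5n/m\rceil .$$

Their number is bounded in terms of $k$. Choose one path from each. The union is connected, lies in the strip $0\le x_2\le n$, and extends beyond both ends of $Q_n$. It therefore contains a crossing of $Q_n$.

By FKG and lattice symmetry, the open members of all these families simultaneously have modulus at least $s/J$, with probability bounded below in terms of $a$. Rule (M3) completes the proof. ∎

We now come to the central step, the **gain due to a few tunnelling bonds**. Let $\mathcal T_n(K)$ be the family of crossings of $[0,3n]\times[0,n]$ which consist of o-bonds and at most $K$ t-bonds.

**Proposition 4.** *For all $b,\varepsilon>0$ there are $K$ and $n_0$ such that, for $n_0\le n\le L(p)$ and $s>0$,*

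$$P\big(\mathcal C(Q_n)\ge s\big)\ge b\quad\Longrightarrow\quad P\Big(\operatorname{Mod}\mathcal T_n(K)\ge\frac{s}{(K+1)^2}\Big)\ge1-\varepsilon .$$

A closed bond can tunnel only if it is flanked by open bonds. We ensure this by allowing closed bonds only from a fixed *matching*, that is, a set of bonds with no common endpoints. The first two steps show that the bonds outside a suitable matching carry almost no information about the conductance. A similar selective noise sensitivity of crossing events was studied in [16].

*Proof. Step 1: Fourier weights.* Let $f$ be the indicator of $\{\mathcal C(Q_n)\ge s\}$. Expand $f=\sum_A\hat f(A)\chi_A$, where $A$ ranges over sets of bonds of $Q_n$ and

$$\chi_A=\prod_{e\in A}\frac{\omega_e-p}{\sqrt{p(1-p)}} .$$

Here $\omega_e$ is $1$ if $e$ is open and $0$ otherwise.

Choose a column of $Q_n$ uniformly at random, and explore the open clusters in $Q_n$ that meet it. This reveals all open crossings, and so determines $f$. A bond is examined only if one of its ends is connected to the column. Averaging (P2) over the column, each bond is examined with probability at most $\delta=Cn^{-\beta}$. The Schramm–Steif inequality [17] gives

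$$\sum_{|A|=j}\hat f(A)^2\le j\delta\qquad(j\ge1).\tag{2}$$

We recall their proof, which is valid for every $p$. Let $g=\sum_{|A|=j}\hat f(A)\chi_A$. Let $\mathcal F$ be the information produced by the exploration, and $U$ the examined set. Given $\mathcal F$, the unexamined bonds retain their law, and $\chi_A$ retains its coefficient in $g$ when $|A|=j$ and $A\cap U=\emptyset$. Thus

$$\mathbb E[g^2\mid\mathcal F]\ge\mathbb E[g\mid\mathcal F]^2+\sum_{|A|=j,\ A\cap U=\emptyset}\hat f(A)^2 .$$

Taking expectations gives $\|\mathbb E[g\mid\mathcal F]\|_2^2\le j\delta\|g\|_2^2$. Then $\|g\|_2^2=\mathbb E\big[f\,\mathbb E[g\mid\mathcal F]\big]\le\sqrt{j\delta}\,\|g\|_2$, which is (2).

*Step 2: choice of the matching.* Independently of the percolation, mark each bond of $Q_n$ with probability $1/2$. Let $S$ consist of the marked bonds which share no endpoint with another marked bond. This is a matching.

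Each bond lies in $S$ with probability at least $2^{-7}$. Any set $A$ contains at least $|A|/43$ bonds for which these events are independent. So $A$ misses $S$ with probability at most $\vartheta^{|A|}$, for an absolute constant $\vartheta<1$.

For fixed $S$, let $F$ be the conditional expectation of $f$ given the bonds outside $S$. Its variance is the sum of $\hat f(A)^2$ over nonempty $A$ disjoint from $S$. By (2), the average of this variance over the marks is at most $\delta\sum_jj\vartheta^j=C\delta$. Fix a deterministic matching $S$ with $\operatorname{Var}F\le C\delta$. Since $\mathbb EF\ge b$, Chebyshev's inequality gives

$$P(F<b/2)\le Cb^{-2}n^{-\beta}.\tag{3}$$

*Step 3: disjoint barriers.* Let $K=3k$, with $k$ to be chosen. Let $\Gamma$ be the family of crossings of $Q_n$ which have at most $K$ closed bonds, all in $S$. Suppose that $\operatorname{Mod}\Gamma<s/(K+1)^2$, and take an admissible $\rho$ with $(K+1)^2\|\rho\|^2<s$.

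Let $H$ be the subgraph of $Q_n$ formed by the open bonds and all bonds of $S$. Give $e\in H$ the length

$$(K+1)\rho(e)+\mathbf 1\{e\text{ closed}\}.$$

A crossing in $H$ either belongs to $\Gamma$ or has more than $K$ closed bonds. In both cases its length is at least $K+1$. Let $d(x)$ be the distance in $H$ from the left side to $x$, truncated at $K+1$. For $0\le i<k$ define

$$u_i=\min\{1,(d-3i)_+\},\qquad S_i=\{e\in S\text{ closed}:\ |\nabla d(e)|<2,\ \nabla u_i(e)\ne0\}.$$

Each $u_i$ equals $0$ on the left side and $1$ on the right side. The sets $S_i$ are disjoint, because the intervals $[3i,3i+1]$ are at distance at least $2$ from one another. Moreover

$$|\nabla u_i(e)|\le(K+1)\rho(e)\qquad\text{for all }e\in H\setminus S_i.\tag{4}$$

For open $e$ this is immediate. For closed $e$, either $\nabla u_i(e)=0$ or $|\nabla d(e)|\ge2$. In the latter case $(K+1)\rho(e)\ge1$, which gives (4).

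Consider any configuration which agrees with the present one outside $S$ and has all of $S_i$ closed. Its open bonds lie in $H\setminus S_i$. Using $u_i$ as a trial potential, (4) shows that its conductance is less than $s$.

Thus, as an event about the bonds of $S$, the decreasing event $\{f=0\}$ occurs $k$ times disjointly, with witnesses $S_0,\dots,S_{k-1}$. Conditionally on the bonds outside $S$, the BK inequality bounds the probability of this by $(1-F)^k$. With (3) we obtain

$$P\Big(\operatorname{Mod}\Gamma<\frac s{(K+1)^2}\Big)\le(1-b/2)^k+Cb^{-2}n^{-\beta}.$$

This is at most $\varepsilon$ if $k$ and $n_0$ are large.

*Step 4: the closed bonds can tunnel.* Delete the first and last bond of a path in $\Gamma$. Since $S$ is a matching, each remaining closed bond has an open bond of the original path at both ends. It is therefore a t-bond. For $n\ge2$ the remaining path contains a crossing of $[1,3n+1]\times[0,n]$. Apply (M2) and translate. ∎

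These local estimates lead to **bounds on the energy of a large sample**. The upper bound uses a trial potential which activates no t-bond.

**Proposition 5.** *Let $n\ge1$ and $s\ge0$ satisfy $P(\mathcal D_n>s)\le\varepsilon_*$, and let $N\ge5n$. With probability at least $1-Ce^{-N/n}$,*

$$W_N(V)\le400\,sV^2\qquad\text{for all }0\le V\le N/(125n).$$

*Proof.* Call $z$ good if the translate of $\mathcal D_n$ to the box $nz+B_{2n}$ is at most $s$. Lemma 1 applies, and we work on its event.

For each good $z\in[0,\ell+2]^2$ define a weight $\lambda_z$ supported in this box. On open bonds it is an optimal weight for the translate of $\mathcal D_n$, and on closed bonds it is $1$. Every path in the box of diameter at least $n$, open or not, then has $\lambda_z$-length at least $1$. Put $\lambda=\sum_z\lambda_z$. There are at most $4\ell^2$ terms, and each bond lies in at most $25$ of the boxes.

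Let $\gamma$ be any crossing of $\Lambda_N$. The sites $z$ whose cells $nz+[0,n-1]^2$ are visited by $\gamma$ contain a $*$-path of $\ell$ sites. So at least $\ell/2$ of them are good. For each such $z$, the path $\gamma$ must also leave $nz+B_{2n}$, and hence $\lambda_z(\gamma)\ge1$. Therefore $\lambda(\gamma)\ge\ell/2$.

Let $d$ be the $\lambda$-distance in $\Lambda_N$ from the left side, and take

$$u=\frac{2V}{\ell}\min\{d,\ell/2\}.$$

This has the required boundary values. Its drop across a closed bond is at most $50V/\ell\le1$, so the t-bonds contribute nothing. By Cauchy–Schwarz, the o-bonds contribute at most $(2V/\ell)^2\cdot25\cdot4\ell^2s=400\,sV^2$. ∎

For the lower bound we use many disjoint channels in parallel, as Grimmett and Kesten did for linear networks [18].

**Proposition 6.** *Let $n\ge2$, $K\ge1$ and $s>0$ satisfy $P(\operatorname{Mod}\mathcal T_n(K)\ge s)\ge1-\varepsilon_*/2$, and let $N\ge5n$. With probability at least $1-Ce^{-N/n}$,*

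$$W_N(V)\ge2^{-13}sV^2\qquad\text{for all }V\ge32KN/n .$$

*Proof.* Attach to each site $z$ the two rectangles

$$nz+[-n,2n]\times[0,n],\qquad nz+[0,n]\times[-n,2n].$$

Call $z$ good if the copies of $\mathcal T_n(K)$ which traverse these rectangles lengthwise both have modulus at least $s$. This depends only on bonds in $nz+[-n-1,2n+1]^2$. So Lemma 1 applies, and again we work on its event.

Consider the array $\{0,\dots,\ell+2\}\times\{1,\dots,\ell\}$. Suppose that a set of good sites meets every left-to-right nearest-neighbour path of good sites. By planar duality, this set together with the bad sites contains a top-to-bottom $*$-path. The set therefore has at least $\ell/2$ elements.

By Menger's theorem there are at least $\ell/2$ disjoint left-to-right paths of good sites. The array has at most $2\ell^2$ sites, so at least $\ell/4$ of these paths have at most $8\ell$ sites each. Call them *channels*.

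Let $u$ have boundary values $0$ and $V$. Put $\rho=|\nabla u|$ on the o-bonds of $\Lambda_N$, $\rho=(|\nabla u|-1)_+$ on its t-bonds, and $\rho=0$ elsewhere. Then $\mathcal E(u)=\|\rho\|^2$. Let $\rho_z$ be the restriction of $\rho$ to the two rectangles of $z$. If $z$ is good, (M1) provides a path through each rectangle with at most $K$ t-bonds and $\rho$-length at most $\|\rho_z\|/\sqrt s$.

Along a channel $\pi$ these paths have a connected union. The union lies in the strip $0\le x_2\le N$ and reaches both electrodes, so it contains a crossing of $\Lambda_N$. Adding the voltage drops along this crossing gives

$$V\le\sum_{z\in\pi}\Big(2K+\frac{2\|\rho_z\|}{\sqrt s}\Big).$$

For $V\ge32K\ell$ the terms $2K$ add up to at most $V/2$. Cauchy–Schwarz then yields

$$\sum_{z\in\pi}\|\rho_z\|^2\ge\frac{sV^2}{128\,\ell}.$$

Sum over the channels. Each bond is counted for at most $16$ sites $z$, so $16\,\mathcal E(u)\ge sV^2/512$. ∎

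We can now settle the question of **dielectric breakdown**. Let $V_B(N)=\sup\{V\ge0:I_N(V)=0\}$.

**Theorem 7.** *Let $p<1/2$ be sufficiently close to $1/2$, and let $N\ge CL(p)$. With probability at least $1-Ce^{-cN/L(p)}$,*

$$\frac c{L(p)}\le\frac{V_B(N)}N\le\frac C{L(p)} .$$

*Proof.* By (P4), $P(\mathcal D_n>0)\le\varepsilon_*$ when $n$ is a sufficiently large fixed multiple of $L(p)$. Proposition 5 with $s=0$, together with (1), shows that no current flows for $V\le cN/L(p)$.

For the other bound take $n=L(p)$. By (P1), $Q_n$ has an open crossing with probability at least $c$. On that event $\mathcal C(Q_n)\ge s:=((4n+1)(n+1))^{-1}$. Propositions 4 and 6, together with (1), give $I_N(V)>0$ for all $V\ge CN/L(p)$. ∎

By the Borel–Cantelli lemma, all limit points of $V_B(N)/N$ almost surely lie between these bounds. Hence $t_B$ exists exactly when $\nu$ does, and then $t_B=\nu$.

We turn to the main result, on the **nonlinear DC response**. For $a\in(0,1)$ let

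$$\sigma_p(n)=\max\{s\ge0:\ P(\mathcal C_n\ge s)\ge a\}.$$

This is the conductance attained by a fixed fraction $a$ of the ohmic $n\times n$ samples.

**Theorem 8.** *There is $a_0>0$ such that, for each $a\in(0,a_0]$, there are constants $c,C,n_0$ with the following property. Let $n_0\le n\le L(p)$ and $N\ge5n$. With probability at least $1-Ce^{-N/n}$,*

$$I_N(V)\le C\sigma_p(n)\,V\quad\text{for all }0<V\le cN/n,\tag{5}$$

$$I_N(V)\ge c\,\sigma_p(n)\,V\quad\text{for all }V\ge CN/n.\tag{6}$$

*Proof.* Let $c_*$ be the constant of Proposition 3 at probability level $\varepsilon_*$. Choose $a_0\le c_*$ smaller than the lower bound for $P(\mathcal C_n>0)$ in (P1). Then

$$\sigma_p(n)\ge(n+1)^{-2}.\tag{7}$$

Let $q$ be the least $s\ge0$ with $P(\mathcal D_n>s)\le\varepsilon_*$. If $q>0$, then $P(\mathcal D_n\ge q)\ge\varepsilon_*$. Proposition 3 and $\mathcal C_n\ge\mathcal C(Q_n)$ then give $P(\mathcal C_n\ge c_*q)\ge c_*\ge a$. In all cases, therefore, $q\le\sigma_p(n)/c_*$. Proposition 5 with $s=q$, together with (1), proves (5).

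For (6), note that $P(\mathcal D_n\ge\sigma_p(n))\ge a$, because $\mathcal D_n\ge\mathcal C_n$. Proposition 3 gives $P(\mathcal C(Q_n)\ge c\sigma_p(n))\ge c$. Proposition 4 with $\varepsilon=\varepsilon_*/2$ then gives a constant $K$ such that

$$P\big(\operatorname{Mod}\mathcal T_n(K)\ge c\,\sigma_p(n)\big)\ge1-\varepsilon_*/2 .$$

Proposition 6 and (1) finish the proof. ∎

Let $j_-(E)$ and $j_+(E)$ be the lower and upper limits of $I_N(EN)/N$ as $N\to\infty$. Apply (5) with $n=\lfloor c/E\rfloor$ and (6) with $n=\lceil C/E\rceil$, and use the Borel–Cantelli lemma. Almost surely, for every sufficiently small $E$ with $EL(p)$ sufficiently large,

$$cE\,\sigma_p(\lceil C/E\rceil)\le j_-(E)\le j_+(E)\le CE\,\sigma_p(\lfloor c/E\rfloor).\tag{8}$$

At $p=1/2$ this covers all small fields. There it can also be expressed through the mean conductance $\bar\sigma(n)=\mathbb E\,\mathcal C_n$, the quantity usually measured in simulations.

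**Corollary 9.** *Let $p=1/2$. Almost surely, for all small $E$,*

$$cE\,\bar\sigma\big(\lceil CE^{-1}\log(1/E)\rceil\big)\le j_-(E)\le j_+(E)\le CE\,\bar\sigma(\lfloor c/E\rfloor).\tag{9}$$

*Consequently*

$$\liminf_{E\to0}\frac{\log j_\pm(E)}{\log E}=1+\liminf_{n\to\infty}\frac{\log(1/\bar\sigma(n))}{\log n},$$

*and the same identity holds for upper limits. All these limits lie in $[1+\beta,3]$. In particular, $j_\pm(E)=E^{1+\zeta+o(1)}$ if and only if $\bar\sigma(n)=n^{-\zeta+o(1)}$.*

*Proof.* Markov's inequality gives $\sigma_{1/2}(n)\le\bar\sigma(n)/a$, so the upper bound follows from (8).

For the lower bound let $n\ge n_0$ and $M\ge5n\log n$. By (1), $\mathcal C_M\le W_M(V)/V^2\le2I_M(V)/V$. Hence (5) gives $\mathcal C_M\le C\sigma_{1/2}(n)$ outside an event of probability at most $Cn^{-5}$. Using $\mathcal C_M\le2$ and (7), we get $\bar\sigma(M)\le C\sigma_{1/2}(n)$. Inserting this in (8) proves (9).

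Next, $cn^{-2}\le\bar\sigma(n)\le Cn^{-\beta}$. The first inequality follows from (7). For the second, use the trial potential $x_1/n$ on the clusters of $\Lambda_n$ that join the two electrodes, and a suitable constant on each other cluster. By (P2), a site lies in a cluster of the first kind with probability at most $Cn^{-\beta}$.

Finally, both arguments of $\bar\sigma$ in (9) equal $E^{-1+o(1)}$, and both run through all large integers as $E\to0$. Taking logarithms gives the remaining statements. ∎

## Discussion

We have shown that a field $E$ makes the critical RRTN conduct like an ohmic percolation sample of size about $1/E$. The exponent $\zeta$ in Corollary 9 is the finite-size conductance exponent, customarily written $t/\nu$. The nonlinearity exponent is therefore $\alpha=1+t/\nu$, and the conductance $j/E$ grows with exponent $t/\nu$.

Grassberger's numerical estimate $t/\nu=0.9826(8)$ [19] then gives $\alpha=1.9826(8)$. This is close to the value $2.0$ fitted in [1], but it is not the integer $2$. Theorem 7 shows that the fitted value $t_B\approx1.42$ cannot represent an exponent different from $\nu$.

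The conclusions do not depend on the details of tunnelling. Theorems 7 and 8 remain true if any further closed bonds are allowed to tunnel. They also remain true for any continuous, odd, nondecreasing characteristic $i(v)$ which vanishes on $[-1,1]$ and satisfies $\liminf_{v\to\infty}i(v)/v>0$.

Indeed, the trial potential of Proposition 5 puts no energy on any closed bond. For the lower bound, the new bond energy is at least $c(|v|-v_1)_+^2$ for some $v_1\ge1$. The new minimum energy is then at least $cW_N(V/v_1)$. The same law therefore applies when the gaps are bridged by pairs of Zener diodes, or when Newtonian channels are joined by valves that open at a threshold pressure.

Some questions remain. We have not proved that $\zeta$ or $\nu$ exists on the square lattice, and the inequalities above do not assume it. Theorem 8 determines the response when the applied voltage is large compared with the threshold of a single bond. It does not describe the first few activations in a small sample, which also enter the fits of [1]. Nor does it give the shape of the curve immediately above breakdown for $p<p_c$, or at fields below $1/L(p)$ for $p>p_c$.
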